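\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times,fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{task}[theorem]{Task}
\newcommand\cA{{\mathcal A}}
\newcommand\cD{{\mathcal D}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\op[1]{\textnormal{\textsc{#1}}}

\title{A Short Proof that Planar Graphs Can Be Four-Colored\\ in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inoue, Kawarabayashi, Miyashita, Mohar, Thomassen, and Thorup recently showed that a planar graph can be 4-colored deterministically in $O(n)$ time. They start from their earlier $O(n\log n)$ algorithm, whose only superlinear step is a sequence of $O(\log n)$ Kempe changes, and they choose and perform each change in $O(n/\log n)$ time.

We give a simpler proof from the same starting point. The number $k$ of uncolored reducible configurations falls geometrically, so a Kempe change may take $O(k+n/\log n)$ time. We can therefore treat the configurations one by one, and the hardest part of the earlier proof, a derandomization on compressed data, is not needed. What remains is a connectivity problem. We solve it with three nested divisions and one operation on packed lists of pairs.
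\end{abstract}

\section{Introduction}

Appel and Haken \cite{AH,AHK} proved the Four Color Theorem (4CT) in 1976, more than a century after it was conjectured. Twenty years later, Robertson, Sanders, Seymour, and Thomas \cite{RSST,RSST-STOC} gave a new proof, along with an algorithm that finds a coloring in quadratic time. This bound stood until 2026, when Inoue, Kawarabayashi, Miyashita, Mohar, Thomassen, and Thorup lowered it first to $O(n\log n)$ \cite{nearlinear} and then to $O(n)$ \cite{linear}. We give a simpler proof of the latter result.

\begin{theorem}[\cite{linear}]\label{thm:main}
There is a deterministic algorithm that 4-colors any $n$-vertex planar graph in $O(n)$ time.
\end{theorem}

Our machine model is that of \cite{linear}: a word RAM with $\Theta(\log n)$-bit words, on which addressing, branching, addition, Boolean operations, and shifts take constant time. Like \cite{linear}, we take the graph theory from the computer-assisted paper \cite{nearlinear}. We use no result of \cite{linear}.

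\subsection{Graph theoretic background}

A \emph{coloring} is a proper coloring with four colors. In a \emph{partial coloring}, some vertices may be uncolored. A \emph{triangulation} is a simple plane graph whose faces are all triangles.

\paragraph{Kempe chains and changes.}
A \emph{pairing} is one of the three ways to split the colors into two pairs. Given a pairing and a partial coloring, an edge is a \emph{Kempe edge} if the colors of its ends form one of the pairs. The \emph{Kempe chains} are the components of the graph formed by the colored vertices and the Kempe edges. To \emph{swap} a chain is to replace every color on it by its partner. A \emph{Kempe change} \cite{kempe} swaps some set of chains of one pairing, possibly the empty set. The coloring stays proper.

\paragraph{Reducible configurations.}
A \emph{configuration} is a connected plane graph $Z$ with triangular inner faces and a prescribed degree for each vertex. It is \emph{induced} in a triangulation $G$ if it appears as an induced subgraph, with its inner faces being faces of $G$ and with the prescribed degrees in $G$. (See \cite[Section~2.1]{nearlinear} for the conventions on orientation and cut-vertices.) Deleting $V(Z)$ then leaves a face whose boundary walk is the \emph{ring} of $Z$. Two configurations are \emph{non-touching} if they are disjoint and no edge joins them. In that case, neither meets the ring of the other.

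If $Z$ is \emph{D-reducible}, then every coloring of its ring has a \emph{level}. This is a nonnegative integer that depends only on the configuration and on the sequence of colors along the ring. We need only the two defining properties of levels.
\begin{itemize}
\item[(L1)] A ring coloring of level $0$ extends to $Z$.
\item[(L2)] Let $H$ be a colored subgraph of $G-V(Z)$ containing the ring. If the ring has positive level, then some Kempe change in $H$ lowers its level.\footnote{The definition in \cite{nearlinear} asks this of every plane graph in which the ring is a facial cycle. That also covers a facial walk $w_1\ldots w_m$ with repeated vertices. Draw a cycle $x_1\ldots x_m$ inside the face, color $x_j$ like $w_j$, and join $x_j$ to $w_j$ by three paths of length two whose middle vertices get the three other colors. For every pairing, $x_j$ lies in the chain of $w_j$, and no two chains of $H$ are merged.}
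\end{itemize}

\subsection{Previous work}

\paragraph{Reduction to color extension.}
The paper \cite{nearlinear} exhibits a finite set $\cD$ of D-reducible configurations, with rings of length at most $18$ and levels at most $25$. It shows that every triangulation has linearly many non-touching induced configurations from $\cD$, or linearly many non-touching short separating cycles of a kind that can be handled in linear time. In the first case, one deletes the configurations and colors the rest recursively. It then remains to put them back.

\begin{task}[Color Extension]\label{task}
We are given a triangulation $G$ with $n$ vertices, a family $\cZ$ of $\Omega(n)$ pairwise non-touching induced configurations from $\cD$, and a coloring of $G-\bigcup\cZ$. Modify this coloring by $O(\log n)$ Kempe changes so that it extends to $G$, and output the extension.
\end{task}

\begin{theorem}[\cite{nearlinear}]\label{thm:reduction}
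An algorithm for Task~\ref{task} with running time $T(n)$ yields an algorithm for 4-coloring $n$-vertex planar graphs whose running time satisfies $T^*(n)\le T^*(n/2)+T(n)+O(n)$.
\end{theorem}

The task is Task~14.1 of \cite{nearlinear}, and the theorem is quoted in this form as Theorem~6 of \cite{linear}. The original task allows the algorithm to discard part of $\cZ$ in advance, a freedom we do not use.

\paragraph{The $O(n\log n)$ solution.}
In \cite{nearlinear}, the method of conditional expectations is used to find a Kempe change that lowers the levels of a constant fraction of the rings. After $25$ such changes, a constant fraction of the configurations can be colored. Thus $O(\log n)$ changes suffice, and each takes linear time.

\paragraph{The $O(n)$ solution.}
In \cite{linear}, the time for one change is reduced to $O(n/\log n)$. The graph is divided recursively into regions with few holes. Kempe connections inside and outside each region are summarized by plane graphs, coded with $O(1)$ bits per boundary vertex. There is no time to visit the configurations individually, so they are grouped into types and subtypes according to the chains they touch. Counters for these are passed up the recursion, and the conditional expectations are computed from the counters. For one range of region sizes, this needs a further procedure for moving counters between packed arrays.

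\subsection{Our contribution: a simpler linear-time extension}

We reprove the following theorem of \cite{linear}.

\begin{theorem}\label{thm:task}
Task~\ref{task} has a deterministic $O(n)$-time solution.
\end{theorem}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:reduction} and~\ref{thm:task}. Our proof of Theorem~\ref{thm:task} rests on two observations.

\paragraph{There is time to visit every configuration.}
If $k$ configurations are still uncolored, we allow $O(k+n/\log n)$ time for the next Kempe change. This is weaker than the bound in \cite{linear}, but $k$ falls geometrically, so the extra terms add up to $O(n)$. Hence we can choose the change exactly as in \cite{nearlinear}, provided that we can look up the chain of a ring vertex in constant time. The data structure then needs to know nothing about configurations, types, or counters. Here is all that we ask of it.

\begin{lemma}\label{lem:ds}
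Let $G$ be a partially colored triangulation with $n$ vertices. After $O(n)$ preprocessing time, we can read the color of a vertex in $O(1)$ time, color a vertex $v$ in $O(\deg v)$ time, and support the following operations.
\begin{itemize}
\item $\op{Chains}(\pi)$, for a pairing $\pi$, takes $O(n/\log n)$ time. It makes the next two operations available for the chains of $\pi$ until the coloring changes.
\item $\op{Leader}(v)$ takes $O(1)$ time. It returns the \emph{leader} of the chain containing $v$, that is, its smallest vertex in an ordering fixed during preprocessing.
\item $\op{Swap}(L)$, for a set $L$ of leaders, swaps their chains in $O(|L|+n/\log n)$ time.
\end{itemize}
\end{lemma}

\paragraph{Only the smallest regions need a tight code.}
Regions of size $\log n$ have only $O(n/\sqrt{\log n})$ boundary vertices in total. Inside a region of size $\log^2n$, a vertex can be named with $O(\log\log n)$ bits. So plain lists of pairs of names describe all connections between the small regions in far fewer than $n/\log n$ words. This leaves enough slack for a naive quadratic procedure on the words, and for a recursion of constant depth. The constant depth in turn makes \op{Leader} fast. We need no plane codes for boundaries, no bound on holes, and no summary of the outside of a region.

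\paragraph{Sources of the techniques.}
From \cite{linear} we keep the plan of tabulating regions of logarithmic size, storing copies of the colors in them, and passing connectivity up and swap decisions down a recursive division. Our skeletons are in the style of \cite{EGIS,LS}. Nested divisions with short local names and tabulated leaves are standard in succinct graph representations \cite{BF}. Lemma~\ref{lem:relabel} is a naive form of the contract-and-relabel method for external memory \cite{ABW}; looping over all pairs of words also occurs in \cite[Section~3.1]{linear}, for counters. Apart from the time analysis, Section~\ref{sec:choose} follows \cite{nearlinear}.

\section{Basics}\label{sec:basics}

In this section we prove Lemma~\ref{lem:ds}. We may assume that $n$ exceeds any given constant.

\paragraph{Tabulation.}
We use a parameter $\ell=\Theta(\log n)$ and the method of Four Russians \cite{ADKF}. We will meet a constant number of functions from $O(\ell)$ bits to $O(\ell)$ bits, each computable in time polynomial in $\ell$. Their inputs have at most $c\ell$ bits for an absolute constant $c$. Let $\ell$ be the largest sixth power not exceeding $(\log_2 n)/(2c)$. Then each function has at most $\sqrt n$ inputs, so we can tabulate them all in $o(n)$ time. Afterwards, an evaluation is a constant-time \emph{look-up}.

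\paragraph{Codes for planar graphs.}
A planar graph with $m$ edges and no isolated vertices has an $O(m)$-bit code that can be written and decoded in $O(m)$ time \cite{turan,KW}. For instance, embed the graph and walk around a spanning tree of each component. Write ``('' and ``)'' at the two traversals of a tree edge, and ``['' and ``]'' at the two ends of any other edge. Each kind of bracket is properly nested, so the string determines the graph. The code lists the vertices in order of first visit, and we call the index of a vertex in this list its \emph{position}.

\paragraph{Divisions.}
We use only the basic form of Frederickson's $r$-divisions.

\begin{theorem}[\cite{Fre,Goo,KMS}]\label{thm:div}
Let $H$ be a planar graph with $m$ edges and no isolated vertices, and let $r$ be larger than a suitable constant. In $O(m)$ time we can partition $H$ into $O(1+m/r)$ edge-disjoint pieces, each with at most $r$ edges and with $O(\sqrt r)$ vertices that also lie in other pieces.
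\end{theorem}

To obtain this form from \cite[Theorem~1]{KMS}, triangulate $H$, divide it into pieces with at most $r/3$ vertices, drop the added edges, and keep each remaining edge in just one piece.

\subsection{Coding a division of depth three}

A \emph{region} $R$ is a subgraph of $G$ formed by a nonempty set of edges and their ends. It need not be connected. Its \emph{boundary} $\partial R$ consists of its vertices that are incident with an edge of $G$ outside $R$. Put
\[
r_0=\ell,\qquad r_1=\ell^{5/3},\qquad r_2=\ell^2,\qquad r_3=|E(G)|.
\]

\begin{lemma}\label{lem:tree}
In $O(n)$ time we can build a tree of regions, with root $G$ on tier $3$ and all leaves on tier $0$, with the following properties. A region on tier $i$ has at most $r_i$ edges and $O(\sqrt{r_i})$ boundary vertices. If $i\ge1$, it has $O(r_i/r_{i-1})$ children on tier $i-1$, and they partition its edges. In particular, tier $i$ has $O(n/r_i)$ regions.
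\end{lemma}

\begin{proof}
Start with $G$, whose boundary is empty. Given a region $R$ on tier $i\ge1$, let $r=r_{i-1}$, and attach $\sqrt r$ new pendant edges to every vertex of $\partial R$. The resulting planar graph has $O(r_i)$ edges. Divide it by Theorem~\ref{thm:div}. The children of $R$ are what remains of the pieces when the pendant edges are removed.

Consider a boundary vertex $v$ of a child that came from the piece $P$. Either $v$ also lies in another piece, or $v\in\partial R$ and all $\sqrt r$ of its pendant edges lie in $P$. There are $O(\sqrt r)$ vertices of the first kind. There are at most $\sqrt r$ of the second kind, since $P$ has at most $r$ edges. We spend $O(r_i)$ time on $R$, and thus $O(n)$ time on each tier.
\end{proof}

From now on, all regions are nodes of this tree.

\paragraph{Ordering the vertices.}
The \emph{home} of a vertex $v$ is the lowest region containing all edges at $v$. The \emph{height} $h(v)$ is the tier of its home. Any region $R$ containing $v$ shares an edge with the home of $v$, so one of the two regions is a descendant of the other. Hence, if $R$ is on tier $i$ and $v\in V(R)$, then
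\begin{equation}\label{eq:height}
v\in\partial R\iff h(v)>i,\qquad\qquad R\text{ is the home of }v\iff h(v)=i.
\end{equation}
For $i\ge1$, the \emph{ports} of $R$ are its vertices of height at least $i$. By \eqref{eq:height}, the ports in a child $C$ of $R$ are exactly the vertices of $\partial C$.

We compute a code for every leaf. We then number the vertices $1,\ldots,n$ in order of non-increasing height, ordering the vertices of height $0$ within each leaf by position. In a region $Q$ on tier $2$, and in all descendants of $Q$, the \emph{name} of a vertex is its rank in $V(Q)$. Such a name has $O(\log\ell)$ bits. At the root, the name of a vertex is its number. Names respect the vertex ordering, and the name $0$ is kept free for a dummy vertex.

In $O(n)$ time we build arrays that translate names and positions into vertices. We also store with each vertex its home, its name there, and its position in each leaf containing it.

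\paragraph{Leaves.}
The \emph{record} of a leaf $C$ consists of its code, the current colors of its vertices listed by position, and the position and name of each vertex of $\partial C$. It has $O(\ell+\sqrt\ell\log\ell)=O(\ell)$ bits. The record determines the ordering of $V(C)$: first the boundary by name, then the other vertices by position.

The records are our only representation of the coloring. We read the color of $v$ from any leaf containing it. We color $v$ by writing to all such leaves, of which there are at most $\deg v$.

\paragraph{Lists of pairs.}
The other regions work with lists of pairs of names. We may view such a list as the edge list of a graph. For two lists $E$ and $F$, let $\op{Relabel}(E,F)$ be the list obtained from $F$ by replacing each pair $(v,x)$ by $(v,y)$, where $y$ is the smallest name connected to $x$ in the graph $E$. (Every name is connected to itself.)

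Below the root, lists are packed into \emph{blocks} of $\Theta(\ell/\log\ell)$ pairs, with the last block padded by pairs $(0,0)$. A block has $O(\ell)$ bits. We take the width of a name and the number of pairs in a block to be powers of two. Using shifts, we can then read, write, or append a pair in constant time, and concatenate or cut lists in constant time per block.

\begin{lemma}\label{lem:relabel}
If $E$ and $F$ have at most $q$ blocks each, then $\op{Relabel}(E,F)$ can be computed in $O(q^2)$ time.
\end{lemma}

\begin{proof}
For a block $X$, let $f_X(x)$ be the smallest name connected to $x$ by the edges in $X$. Given $X$ and another block, one look-up applies $f_X$ to all entries of the other block, or to its second entries only.

Working on copies of the lists, go through the blocks of $E$ in order. When we reach a block, let $X$ be its current content. Apply $f_X$ to all entries in the later blocks of $E$ and to the second entries in $F$. This contracts the edges of $X$ and gives each merged vertex the smallest of its names. So by induction, after $j$ steps, each entry still being updated holds the smallest name connected to its original value by the first $j$ original blocks of $E$. There are at most $q$ steps, each with at most $2q$ look-ups.
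\end{proof}

\paragraph{Accounting.}
For a non-leaf region $R$, let $N_R=\sum_C|\partial C|$, summed over its children $C$. A \emph{pass} over the tree does a constant number of look-ups at each leaf. At every other region $R$, it does a constant number of scans and \op{Relabel} operations on lists of $O(N_R)$ pairs, and it exchanges a list of $|\partial C|$ pairs with each child $C$.

\begin{lemma}\label{lem:pass}
A pass takes $O(n/\ell)$ time.
\end{lemma}

\begin{proof}
There are $O(n/\ell)$ leaves.

Tiers $1$ and $2$ have $O(n/\ell^{5/3})$ regions together. By Lemma~\ref{lem:tree}, we have $N_R=O(\ell^{2/3}\cdot\ell^{1/2})$ on tier $1$ and $N_R=O(\ell^{1/3}\cdot\ell^{5/6})$ on tier $2$. Both bounds are $O(\ell^{7/6})$, so each list fits in $O(\ell^{1/6}\log\ell)=O(\ell^{1/3})$ blocks. By Lemma~\ref{lem:relabel}, \op{Relabel} takes $O(\ell^{2/3})$ time. As $R$ has $O(\ell^{2/3})$ children, this bound also covers concatenating and cutting their lists. The total for the two tiers is $O(n/\ell)$.

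At the root, $N_G=O((n/\ell^2)\cdot\ell)=O(n/\ell)$. Its lists will contain only ports and $0$, and the ports have the first $O(n/\ell)$ names. Here we use unpacked lists, translate names to and from the children one at a time, and compute \op{Relabel} by an ordinary graph search.
\end{proof}

\subsection{Finding the Kempe chains}

Fix a pairing $\pi$. For a vertex $v$ of a region $R$, let $\rho_R(v)$ be the smallest vertex connected to $v$ by Kempe edges of $R$. Our ordering gives $h(\rho_R(v))\ge h(v)$. Thus $\rho_R$ maps boundary vertices to boundary vertices, and ports to ports.

Let $D_R$ be the list of pairs $(v,\rho_R(v))$ for $v\in\partial R$, in a fixed order of the vertices $v$. If $R$ is not a leaf, its \emph{skeleton} $S_R$ is the concatenation of the lists $D_C$ of its children. It is a graph with $N_R$ edges on the ports of $R$.

\begin{lemma}\label{lem:skeleton}
Let $v$ be a vertex of a region $R$, and let $u=\rho_R(v)$.
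\begin{itemize}
\item[(a)] If $v$ is colored and $u\notin\partial R$, then $u$ is the leader of the chain containing $v$.
\item[(b)] If $v$ is a port of $R$, then $u$ is the smallest vertex connected to $v$ in $S_R$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $X$ be the set of vertices connected to $v$ by Kempe edges of $R$. No vertex of $X$ is higher than $u$, so $X$ avoids $\partial R$ by \eqref{eq:height}. Hence no Kempe edge of $G$ leaves $X$, and $X$ is a whole chain.

(b) The ends of each skeleton edge are connected by Kempe edges of $R$, so it suffices to show that $v$ is connected to $u$ in $S_R$. Take a path of Kempe edges in $R$ from $v$ to $u$, and cut it into maximal subpaths that each lie in one child. The cutting points lie in two children, so they are ports, as are $v$ and $u$. A subpath in a child $C$ therefore has ends $x,y\in\partial C$. Since $\rho_C(x)=\rho_C(y)$, these ends are connected in $D_C$.
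\end{proof}

\paragraph{The operation \op{Chains}.}
We make one bottom-up pass. At a leaf $C$, a look-up with $\pi$ and the record gives $D_C$. At any other region $R$, we assemble and store $S_R$, and compute
\[
D_R=\op{Relabel}\big(S_R,\ ((v,v))_{v\in\partial R}\big),
\qquad
P_R=\op{Relabel}(S_R,S_R).
\]
By Lemma~\ref{lem:skeleton}(b), the first formula is correct, and $P_R$ contains the pair $(v,\rho_R(v))$ for every port $v$. The time is $O(n/\ell)$ by Lemma~\ref{lem:pass}.

\paragraph{The operation \op{Leader}.}
Define $\lambda(v)=\rho_R(v)$, where $R$ is the home of $v$. We can evaluate $\lambda(v)$ in constant time. If $R$ is a leaf, we use a look-up with $\pi$, the record, and the position of $v$. Otherwise $v$ is a port of $R$, and we read its pair in $P_R$. The first entries of $P_R$ never change, so the location of this pair can be stored with $v$ during preprocessing.

To find the leader, start at $v$ and apply $\lambda$ until we reach a fixed point. Each step stays within the chain and does not decrease the height. If a step keeps the height, then it keeps the home by \eqref{eq:height}, and so it arrives at a fixed point. Thus we reach a fixed point $u$ within four steps. Since $u$ is not on the boundary of its home, it is the leader by Lemma~\ref{lem:skeleton}(a).

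\subsection{Performing a Kempe change}

It remains to implement $\op{Swap}(L)$. Call a vertex \emph{marked} if it lies in a chain whose leader is in $L$.

We first hand each vertex of $L$ to its home, in $O(|L|+n/\ell)$ total time. A leaf $R$ collects these vertices in a bit vector $L_R$ indexed by position. Any other region $R$ collects them as a list $L_R$ of pairs $(v,0)$. These vertices are distinct ports, so the list has at most $N_R$ pairs.

We then make one top-down pass. Each region $R$ receives from its parent a list $M_R$ with one pair for each $v\in\partial R$. The pair is $(v,0)$ if $v$ is marked, and $(v,v)$ otherwise. The root starts with the empty list.

Let $v$ be a port of $R$, or any vertex of $R$ if $R$ is a leaf, and let $u=\rho_R(v)$. We claim that
\begin{equation}\label{eq:marked}
v\text{ is marked}\iff (u,0)\text{ is in }M_R\text{, or }u\text{ is in }L_R .
\end{equation}
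Indeed, $v$ is marked if and only if $u$ is, and the right-hand side implies that $u$ is marked. Conversely, suppose that $u$ is marked. If $u\in\partial R$, then $(u,0)$ is in $M_R$. If not, then $u$ is a leader by Lemma~\ref{lem:skeleton}(a), so $u\in L$. Moreover, $h(u)\ge h(v)$ is at least the tier of $R$, so $R$ is the home of $u$ by \eqref{eq:height}. Hence $u$ is in $L_R$.

At a non-leaf region $R$, we compute
\[
\op{Relabel}(S_R\cup M_R\cup L_R,\ S_R).
\]
Apart from loops, each edge of $S_R\cup M_R\cup L_R$ either stays within a chain or joins a marked vertex to $0$. So no unmarked port is connected to $0$. Every marked port is connected to $0$, by Lemma~\ref{lem:skeleton}(b) and \eqref{eq:marked}. Thus a pair of $S_R$ gets second entry $0$ exactly when its first entry is marked. In one scan, we overwrite every nonzero second entry with the first entry of its pair. Cutting the result into one segment per child gives the lists $M_C$.

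At a leaf $R$, by \eqref{eq:marked}, the marked vertices are determined by $\pi$, the record, $M_R$, and $L_R$. These have $O(\ell)$ bits in total, so one look-up returns the record with the colors of the marked vertices swapped. Whether a vertex is marked does not depend on the leaf, so all copies of its color remain equal.

The pass takes $O(n/\ell)$ time by Lemma~\ref{lem:pass}. Since $\ell=\Theta(\log n)$, this proves Lemma~\ref{lem:ds}.\hfill$\square$

\section{Choosing the Kempe changes deterministically}\label{sec:choose}

We now solve Task~\ref{task}, keeping the partial coloring in the data structure of Lemma~\ref{lem:ds}. At all times, the uncolored vertices are those of some of the configurations in $\cZ$. The configurations are non-touching, so all their rings are colored. As $\cD$ is finite, the levels of all ring colorings, and extensions of those of level $0$, can be built into the algorithm.

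Call a Kempe change \emph{good} for an uncolored configuration if it lowers the level of its ring, or leaves it at $0$. A good change always exists: use (L2) if the level is positive, and the empty change otherwise. Let $p=1/(3\cdot2^{18})$.

\begin{lemma}\label{lem:round}
Given a list $\cA$ of $k$ uncolored configurations, in $O(k+n/\log n)$ time we can perform a Kempe change and list at least $pk$ members of $\cA$ for which it is good.
\end{lemma}

\begin{proof}
For each pairing $\pi$, call $\op{Chains}(\pi)$. Then, for each $Z\in\cA$, ask for the colors and leaders of its ring vertices. At most $18$ chains meet the ring, and we now know how swapping any subset of them would recolor it. So in constant time we can find a subset that is good for $Z$, if there is one. In that case, $Z$ makes a \emph{demand}: swap this subset, and do not swap the other chains meeting the ring.

Every $Z$ makes a demand for at least one pairing. Fix a pairing with at least $k/3$ demands, and call \op{Chains} for it again. For each leader occurring in these demands, list the demands in which it occurs. This takes $O(k)$ time, using an array indexed by vertices that is allocated once and cleaned after each use.

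We now decide on these chains greedily, in the manner of \cite{johnson}. Give each demand weight $1$. For each chain in turn, compare the total weight of the demands that want it swapped with that of the demands that want it left alone, and follow the heavier side. Double the weights on that side, and set the weights on the other side to $0$. The total weight never decreases. At the end, only fulfilled demands have positive weight, and each has weight at most $2^{18}$. So at least $2^{-18}k/3=pk$ demands are fulfilled.

Each demand is handled at most $18$ times, so the decisions take $O(k)$ time. Finally, we call \op{Swap} on the at most $18k$ leaders chosen for swapping.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:task}]
After the $O(n)$ preprocessing of Lemma~\ref{lem:ds}, we work in phases until no configuration is uncolored. A phase starts with the list $\cA$ of all $k$ uncolored configurations. We apply Lemma~\ref{lem:round} $25$ times, each time replacing $\cA$ by the list it returns. At least $p^{25}k$ configurations remain in $\cA$. All $25$ changes were good for each of them, so their rings now have level $0$. We color them using (L1). The phase takes $O(k+n/\log n)$ time.

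After $j$ phases, at most $(1-p^{25})^jn$ configurations are uncolored. Hence there are $O(\log n)$ phases, and their total time is
\[
O\Big(\sum_{j\ge0}(1-p^{25})^jn\Big)+O(\log n)\cdot O(n/\log n)=O(n).
\]
We then read off the coloring of $G$ in $O(n)$ time. Each of our $O(\log n)$ Kempe changes restricts to a Kempe change of $G-\bigcup\cZ$, as the task requires.
\end{proof}

With $T(n)=O(n)$, Theorem~\ref{thm:reduction} gives $T^*(n)\le T^*(n/2)+O(n)$, so $T^*(n)=O(n)$. This proves Theorem~\ref{thm:main}.

\end{document}
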